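\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{leftmargin=0.8cm,topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label=\rm{(\roman*)}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Supp}{\mathrm{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
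\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\textbf{Simple vigorous quotients of finitely presented groups}}\\[20pt]
\begin{minipage}{0.85\textwidth}
\small
Bleak, Donoven, Harper and Hyde (2026) showed that every finitely generated simple vigorous group is a quotient of $C_m * C_n$ whenever $m \geq 2$ and $n \geq 3$.
We prove that $C_m * C_n$ can be replaced by any finitely presented residually finite group with positive first $L^2$-Betti number, and also by any group that virtually has deficiency at least two.
If the given group is residually finite and has no nontrivial finite normal subgroup, then the surjection can be made injective on any finite set.
In particular, a finitely generated simple vigorous group is generated by elements of orders $l$ and $m$ with product of order $n$ exactly when $1/l+1/m+1/n<1$, so all of these groups are Hurwitz groups.
The same statements hold for finite direct products.
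As an application, every finitely generated group embeds quasi-isometrically in a simple Hurwitz group.
The proofs pass through wreath products over crystallographic groups.
\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

A group $G$ of homeomorphisms of Cantor space $\C$ is called \emph{vigorous} if, whenever $B$ and $C$ are nonempty proper clopen subsets of a clopen set $A$, some element of $G$ supported in $A$ carries $B$ into $C$.
Among the simple vigorous groups are Thompson's group $V$, the derived subgroups of the Higman--Thompson groups, R\"over's group and the Brin--Thompson groups, twisted or not.
The notion is due to Bleak, Elliott and Hyde \cite{BEH}, who showed that two generators suffice for any finitely generated simple vigorous group.

Bleak, Donoven, Harper and Hyde \cite[Theorem~1]{BDHH} recently proved that the two generators can be given any orders $m \geq 2$ and $n \geq 3$.
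They extended this to finite direct products, and they showed that these groups are generated by three involutions, which Schesler, Skipper and Wu \cite{SSW} had obtained independently for the Higman--Thompson groups.

For finite simple groups, theorems of this kind are the beginning of a wider study, in which one fixes a finitely presented group and asks for its simple quotients.
The classical case is the triangle group $\langle x,y \mid x^2, y^3, (xy)^7\rangle$, whose nontrivial quotients are the \emph{Hurwitz groups}.
Conder \cite{Conder} proved that all large alternating groups are Hurwitz groups, and Everitt \cite{Everitt} and Liebeck and Shalev \cite{LS} replaced this triangle group by an arbitrary Fuchsian group.
Here we take up the corresponding problem for simple vigorous groups.

The pair $(m,n)=(2,2)$, which has to be excluded in \cite{BDHH}, is the only one for which $1-1/m-1/n$ is not positive.
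This number is the first $L^2$-Betti number $b_1^{(2)}(C_m * C_n)$, and our main theorem shows that its positivity is all that is needed.
A group has \emph{deficiency at least two} if it has a finite presentation with at least two more generators than relators.

\begin{thm}
\label{thm:main}
Let $G$ be a finitely generated simple vigorous group, or a direct product of finitely many such groups.
Let $\Gamma$ be a finitely presented group that satisfies one of the following conditions:
\begin{enumerate}
\item $\Gamma$ is residually finite and $b_1^{(2)}(\Gamma)>0$
\item some finite index subgroup of $\Gamma$ has deficiency at least two.
\end{enumerate}
Then there is a surjective homomorphism $\Gamma \to G$.
If, in addition, $\Gamma$ is residually finite and has no nontrivial finite normal subgroup, then the surjection can be chosen to be injective on any given finite subset of $\Gamma$.
\end{thm}

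The last sentence says that $\Gamma$ is \emph{fully residually} $G$.
Its assumption on finite normal subgroups is necessary, since $G$ has none.
In case~(i), none of finite presentability, residual finiteness and positivity can be dropped; see Example~\ref{ex:limits}.

Injectivity on finite sets gives exact control of torsion.

\begin{thm}
\label{thm:fuchsian}
Let $G$ be as in Theorem~\ref{thm:main}.
Let $\Gamma$ be a finitely generated discrete group of isometries of the hyperbolic plane, or a free product of finitely many finite groups.
If $\Gamma$ is not virtually cyclic, then $G$ is the quotient of $\Gamma$ by a torsion-free normal subgroup.
\end{thm}

Thus $G$ is generated by copies of any two nontrivial finite groups that are not both of order two.
For triangle groups we obtain the full range of possible orders.

\begin{cor}
\label{cor:triangle}
Let $G$ be as in Theorem~\ref{thm:main}, and let $l,m,n \geq 2$ be integers.
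The following are equivalent:
\begin{enumerate}
\item $1/l+1/m+1/n<1$
\item $G = \langle \alpha,\beta\rangle$ where $\alpha$, $\beta$ and $\alpha\beta$ have orders $l$, $m$ and $n$
\item $G$ is generated by three involutions whose pairwise products have orders $l$, $m$ and $n$.
\end{enumerate}
In particular, $G$ is a Hurwitz group, and it is generated by three involutions of which two commute.
\end{cor}

Belk and Zaremsky \cite{BZ} embedded every finitely generated group quasi-isometrically in a finitely generated twisted Brin--Thompson group, which is simple and vigorous.
Arguing as in \cite[Corollary~10]{BDHH}, we therefore have the following.

\begin{cor}
\label{cor:embedding}
Let $\Gamma$ satisfy the hypotheses of Theorem~\ref{thm:main}.
Every finitely generated group embeds quasi-isometrically in a simple quotient of $\Gamma$.
In particular, it embeds quasi-isometrically in a simple Hurwitz group.
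\end{cor}

\begin{rem}
Theorem~\ref{thm:fuchsian} contains Theorems~1 and~4 of \cite{BDHH}.
It also contains Theorem~9 of that paper, except that we make no claim that generating sets with three or more elements are minimal.
Our proofs use the basic theory from \cite{BEH}, but not the generation theorems of \cite{BEH} or \cite{BDHH}.
\end{rem}

We deduce Theorem~\ref{thm:main} from a criterion that makes no mention of Betti numbers.
A group $\Lambda$ is \emph{crystallographic} if it has a finite index normal subgroup $T \cong \Z^r$, with $r \geq 1$, that is its own centraliser.
We call $T$ the \emph{translation subgroup}.
All wreath products are restricted.

\begin{thm}
\label{thm:criterion}
Let $\Gamma$ be a finitely presented group and let $\pi\colon \Gamma \to \Lambda$ be a surjection onto a crystallographic group, with kernel $N$.
Assume that, for some prime $p$, the map $\pi$ lifts to a homomorphism $\psi\colon \Gamma \to C_p \wr \Lambda$ with $\psi(N) \neq 1$.
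Let $G$ be as in Theorem~\ref{thm:main}, and let $Z$ be a finite subset of $\Gamma \setminus N$.
Then there is a surjection $\Gamma \to G$ whose kernel is disjoint from $Z$.
\end{thm}

For instance, every finitely presented group that maps onto the lamplighter group $C_2 \wr \Z$ maps onto every finitely generated simple vigorous group.

Section~\ref{s:prelims} collects what we need about vigorous groups and wreath products.
Theorem~\ref{thm:criterion} is proved in Section~\ref{s:construction}.
There we first replace the lamp group $C_p$ by a rigid stabiliser in $G$, making the homomorphism surjective as we do so.
We then let $\Lambda$ act on $\C$ in such a way that nearby lamps have disjoint supports, while distant lamps overlap and generate $G$.
In general, $\C$ cannot be cut into any prescribed number of pieces that are equivalent under $G$, and it is the crystallographic structure that supplies enough finite actions to overcome this.
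Section~\ref{s:betti} obtains the hypothesis of Theorem~\ref{thm:criterion} from the growth of Betti numbers, and completes the proofs.

Several ingredients have a history.
Truncated presentations of wreath products go back to Baumslag \cite{Baumslag}; see also Cornulier \cite{Cornulier}.
Placing generators at scattered coordinates and recovering them with commutators is a device of Neumann and Neumann \cite{NN}, which is also used in \cite{BEH}.
The idea of filling $\C$ with two families of pieces of coprime sizes comes from the proof of \cite[Theorem~5.15]{BEH}.
Baumslag and Pride \cite{BP}, Howie \cite{Howie} and Lackenby \cite{Lackenby} used deficiency, Alexander modules and homology growth to find free quotients of finite index subgroups, and Section~\ref{s:betti} builds on that circle of ideas.

Groups act on sets from the right, and $x^y = y^{-1}xy$. Homomorphisms are written on the left.

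\section{Preliminaries}
\label{s:prelims}

\subsection{Simple vigorous groups}

Let $G \leq \Homeo(\C)$ be a simple vigorous group.
For a clopen set $U$, the \emph{rigid stabiliser} $G_U$ consists of the elements of $G$ that fix every point outside $U$.
Note that $G_U^{\gamma} = G_{U\gamma}$ for $\gamma \in G$.
The next lemma combines Theorem~4.18, Lemma~5.2 and Proposition~5.4 of \cite{BEH}; see also \cite[Section~2.1]{BDHH}.

\begin{lemma}
\label{lem:rigid}
Let $U$ and $U'$ be nonempty clopen sets.
\begin{enumerate}
\item The group $G_U$ is infinite and simple, and it is finitely generated if $G$ is.
\item If $U \cap U' \neq \emptyset$, then $G_{U \cup U'} = \langle G_U, G_{U'} \rangle$.
\end{enumerate}
\end{lemma}

The \emph{intersection graph} of a family of sets joins two members when they meet.
By~(ii) and induction, if a finite clopen cover of $\C$ has a connected intersection graph, then the rigid stabilisers of its members generate $G$.

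Write $[U]$ for the $G$-orbit of a nonempty proper clopen set $U$, and write $\X_G$ for the set of all such orbits.
The following facts are Proposition~5.8 and Lemmas~5.9, 5.12 and~5.13 of \cite{BEH}; see also \cite[Section~2.2]{BDHH}.

\begin{lemma}
\label{lem:homology}
The following hold.
\begin{enumerate}
\item The set $\X_G$ is an abelian group in which $[U \sqcup U'] = [U]+[U']$ whenever $U \sqcup U' \neq \C$.
\item There is an element $[\C] \in \X_G$ with the following property. For $k \geq 2$ and $X_1,\dots,X_k \in \X_G$ with sum $[\C]$, there is a partition $\C = U_1 \sqcup \dots \sqcup U_k$ with $U_i \in X_i$ for all $i$.
\item Let $U$ be a nonempty proper clopen set, and let $\gamma_1,\dots,\gamma_k \in G$ be such that the sets $U\gamma_i$ are pairwise disjoint. If $g$ is an even permutation of $\{1,\dots,k\}$, then $G$ contains the homeomorphism that agrees with $\gamma_i^{-1}\gamma_{ig}$ on each $U\gamma_i$ and fixes all other points.
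\end{enumerate}
\end{lemma}

Since $G$ is vigorous, each nonempty clopen set contains a member of each class in $\X_G$.
Together with~(iii), this shows that $G_U$ contains every finite alternating group when $U \neq \emptyset$, and so has elements of every prime order.

\subsection{Wreath products}

Let $A$ and $\Lambda$ be groups.
The base group of $A \wr \Lambda$ consists of the functions $f\colon \Lambda \to A$ whose support $\Supp(f) = \{\nu \mid f(\nu) \neq 1\}$ is finite, and $\Lambda$ acts on it by $f^{\lambda}(\nu) = f(\nu\lambda^{-1})$.
We identify $A$ with the group of functions supported at $1$, so that $A^{\lambda}$ is the group of functions supported at $\lambda$.

For a finite subset $S$ of $\Lambda \setminus \{1\}$, define
\[
W_S(A) = \langle A * \Lambda \mid [A,A^s]=1 \text{ for all } s \in S \rangle.
\]
The wreath product $A \wr \Lambda$ is the direct limit of these groups.
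Finite presentability enters the proof of Theorem~\ref{thm:criterion} through the following standard observation.

\begin{lemma}
\label{lem:lift}
Let $\Gamma$ be finitely presented and let $\psi\colon \Gamma \to A \wr \Lambda$ be a homomorphism.
Let $g_1,\dots,g_k \in \Gamma$, and for each $i$ let $w_i \in A * \Lambda$ represent $\psi(g_i)$.
For every sufficiently large finite set $S$, the map $\psi$ lifts to a homomorphism $\Gamma \to W_S(A)$ that sends each $g_i$ to the element represented by $w_i$.
If $A$ and $\Lambda$ are finitely generated and $\psi$ is surjective, then the lift can be taken to be surjective.
\end{lemma}

\begin{proof}
Fix a finite presentation of $\Gamma$, and choose representatives in $A * \Lambda$ for the images of its generators.
The relators, together with equations expressing the $g_i$ in the generators, give finitely many elements of the kernel of $A * \Lambda \to A \wr \Lambda$.
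Each of these lies in the normal closure of finitely many of the subgroups $[A,A^s]$, which proves the first claim.
For the second, extend the list $w_1,\dots,w_k$ by a finite generating set of $A * \Lambda$, and extend $g_1,\dots,g_k$ by corresponding preimages.
\end{proof}

\section{The main construction}
\label{s:construction}

Throughout this section, $\Lambda$ is a crystallographic group with translation subgroup $T \cong \Z^r$, which we write multiplicatively.

\subsection{Changing the lamp group}

\begin{proposition}
\label{prop:lamps}
Let $\Gamma$, $\pi$, $N$, $p$ and $\psi$ be as in Theorem~\ref{thm:criterion}.
Let $A$ be a finitely generated nonabelian simple group that contains an element of order $p$.
Then $\pi$ lifts to a surjection $\Gamma \to A \wr \Lambda$.
\end{proposition}

\begin{proof}
The elements of order $p$ generate $A$, so we can write $A = \langle a_1,\dots,a_k\rangle$ where each $a_j$ has order $p$.
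Allowing repetitions, we assume that $k \geq 3$.

Each nontrivial element of the finite group $\Lambda/T$ centralises a subgroup of $T$ of rank less than $r$.
Hence there is a nontrivial $x \in T$ whose centraliser in $\Lambda$ is $T$.
As $T$ is torsion-free abelian, every nontrivial power of $x$ has the same centraliser.
Consequently,
\begin{equation}
\label{eq:distinct}
\text{if $\phi \in \Lambda \setminus T$, then the elements $x^{-m}\phi x^m$, for $m \in \Z$, are distinct.}
\end{equation}

Let $C_p = \langle t \rangle$.
Choose $u \in N$ with $\psi(u) \neq 1$.
Then $\psi(u)$ lies in the base group, and after conjugating $u$ we may assume that its support $E$ contains $1$.
Also choose $g \in \Gamma$ with $\pi(g) = x$.
For some finite $F \subseteq \Lambda$ and some integers $e_\mu$ and $c_\mu$, where no $e_\mu$ is divisible by $p$, we have
\[
\psi(u) = \prod_{\mu \in E} (t^{e_\mu})^{\mu}
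\qquad \text{and} \qquad
\psi(g) = \Big( \prod_{\mu \in F} (t^{c_\mu})^{\mu} \Big) x.
\]
By Lemma~\ref{lem:lift}, $\psi$ lifts to a homomorphism $\Gamma \to W_S(C_p)$ for which these two formulae remain valid, where $S$ is a finite set containing $EE^{-1} \setminus \{1\}$.
Fix a positive integer $M$ such that $x^m \notin S \cup F$ whenever $|m| > M$.

\medskip
\emph{Step 1. Choosing positions.}
For integers $m_1 < \dots < m_k$ with consecutive differences greater than $2M$, put
\[
X = \{x^{m_1},\dots,x^{m_k}\} \qquad \text{and} \qquad Y = XE.
\]
Then $X \cap Xs = \emptyset$ for all $s \in S$.
In particular, the sets $X\mu$ with $\mu \in E$ are pairwise disjoint, and $|Y| = k|E|$.
We claim that the $m_j$ can be chosen so that
\begin{equation}
\label{eq:asymmetric}
\phi Y \neq Y \quad \text{for all } \phi \in \Lambda \setminus \{1\}.
\end{equation}

Fix $m_1,\dots,m_{k-1}$ and let $Y' = \{x^{m_1},\dots,x^{m_{k-1}}\}E$.
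Suppose that $\phi Y = Y$ with $\phi \neq 1$.
Then $\phi$ has finite order, so $\phi \notin T$.
Since $|Y'| > |Y|/2$, the sets $\phi Y'$ and $Y'$ meet, so $\phi$ belongs to the finite set $Y'(Y')^{-1}$, which does not depend on $m_k$.
Finally, $\phi x^{m_k} \in Y = Y' \cup x^{m_k}E$, so
\[
x^{m_k} \in \phi^{-1}Y' \qquad \text{or} \qquad x^{-m_k}\phi x^{m_k} \in E.
\]
For each $\phi \in Y'(Y')^{-1} \setminus T$, this holds for only finitely many $m_k$, by \eqref{eq:distinct}.
Hence \eqref{eq:asymmetric} holds once $m_k$ is large enough, and we fix such a choice.

Let $f$ be the element of the base group of $A \wr \Lambda$ that has support $X$ and satisfies $f(x^{m_j}) = a_j$.
It has order $p$, and it commutes with $f^s$ for each $s \in S$ because their supports are disjoint.
So there is a homomorphism $W_S(C_p) \to A \wr \Lambda$ that sends $t$ to $f$ and is the identity on $\Lambda$.
Let $\rho\colon \Gamma \to A \wr \Lambda$ be the composite.
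It lifts $\pi$, so $H = \rho(N)$ lies in the base group and is normal in $\rho(\Gamma)$.
It suffices to prove that $H$ is the whole base group.
Observe that $\rho(u) \in H$ has support exactly $Y$, and that its value at $x^{m_j}$ is $a_j^{e_1}$, which generates $\langle a_j \rangle$.

\medskip
\emph{Step 2. The group $H$ projects onto each coordinate.}
For $m \in \Z$, let $P_m = \{h(x^m) \mid h \in H\}$, which is a subgroup of $A$.
We have just seen that $a_j \in P_{m_j}$.
Write $\rho(g) = bx$, where $b = \prod_{\mu \in F} (f^{c_\mu})^{\mu}$.
Since $bx$ normalises $H$, and $h^{bx}(x^{m+1}) = h(x^m)^{b(x^m)}$ for $h \in H$, we have
\[
P_{m+1} = P_m^{\,b(x^m)}.
\]
The factor of $b$ indexed by $\mu$ is trivial at $x^m$ unless $\mu = x^{m-m_j}$ for some $j$, and this requires $|m-m_j| \leq M$.
Thus $b(x^m) \in \langle a_j \rangle$ if $|m-m_j| \leq M$, and $b(x^m) = 1$ if there is no such $j$.
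As $a_j \in P_{m_j}$, induction in both directions from $m_j$ gives $P_m = P_{m_j}$ for $m_j - M \leq m \leq m_j + M + 1$.
It follows that $P_{m+1} = P_m$ for every $m$.
This common subgroup contains all the $a_j$, so it is $A$.
Conjugating by elements of $\rho(\Gamma)$, we see that $H$ projects onto $A$ at every coordinate.

\medskip
\emph{Step 3. Isolating a coordinate.}
Call a subset of $\Lambda$ a \emph{support} if it is the support of a nontrivial element of $H$.
Conjugation by $\rho(\Gamma)$ shows that right translates of supports are supports.

If two supports meet, then their intersection contains a support.
Indeed, suppose that $h, h' \in H$ are both nontrivial at $\nu$.
Since $A$ is nonabelian and simple, some conjugate of $h'(\nu)$ fails to commute with $h(\nu)$.
By Step~2, we may replace $h'$ by an $H$-conjugate, which has the same support, so that $[h,h'](\nu) \neq 1$.
The support of $[h,h']$ is then as required.

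Let $\Sigma$ be a support of least size.
By the previous paragraph, every right translate of $\Sigma$ that meets $Y$ is contained in $Y$.
Let $\sigma,\sigma' \in \Sigma$.
For each $y \in Y$, the set $\Sigma\sigma^{-1}y$ contains $y$, and hence $\sigma'\sigma^{-1}y \in Y$.
Thus $\sigma'\sigma^{-1}Y = Y$, and \eqref{eq:asymmetric} gives $\sigma = \sigma'$.
So $\Sigma = \{\sigma\}$ and $H \cap A^{\sigma} \neq 1$.
By Step~2 this intersection is normal in $A^{\sigma}$, and therefore $A^{\sigma} \leq H$.
Conjugating by $\rho(\Gamma)$ once more, we find that $H$ contains $A^{\lambda}$ for every $\lambda \in \Lambda$.
\end{proof}

\subsection{Crystallographic actions on Cantor space}

We first construct finite actions of $\Lambda$ whose degrees are powers of different primes.

\begin{lemma}
\label{lem:finite}
Let $S$ be a finite subset of $\Lambda \setminus \{1\}$.
For every sufficiently large prime $q$, there is a transitive $\Lambda$-set $D$ of size $q^r$ with two distinct points $d$ and $d'$ such that $\{d,d'\}s \cap \{d,d'\} = \emptyset$ for all $s \in S$.
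\end{lemma}

\begin{proof}
Let $T^q$ be the subgroup of $q$th powers in $T$.
Take $q > 3|S|+1$ so large that $q$ does not divide $|\Lambda/T|$, that $S \cap T^q = \emptyset$, and that every element of $\Lambda \setminus T$ acts nontrivially on $T/T^q$ by conjugation.
By the Schur--Zassenhaus theorem, $T/T^q$ has a complement in $\Lambda/T^q$.
Let $D$ be the set of right cosets of this complement.
Then $T/T^q$ acts regularly on $D$, so $|D| = q^r$.

An element of $S \cap T$ fixes no point of $D$.
Suppose that $s \in S \setminus T$ fixes a point $e$.
For $y \in T$ we have $(ey)s = ey^s$, so $s$ fixes $ey$ only if it centralises $yT^q$.
Hence every $s \in S$ fixes at most $q^{r-1}$ points.
Since $|S|q^{r-1} + 2|S| + 1 < q^r$, we can choose a point $d$ that is moved by every $s \in S$, and then a second such point $d'$ outside $\{d\} \cup dS \cup dS^{-1}$.
\end{proof}

\begin{proposition}
\label{prop:action}
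Let $G$ be a simple vigorous group, let $U_0$ be a nonempty proper clopen set and let $S$ be a finite subset of $\Lambda \setminus \{1\}$.
Then there exist a homomorphism $\theta\colon \Lambda \to G$ and a clopen set $U \in [U_0]$ such that
\begin{enumerate}
\item $U \cap U\theta(s) = \emptyset$ for all $s \in S$
\item $G = \langle G_U, \theta(\Lambda) \rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:finite} to two distinct primes, obtaining sets $D_1$ and $D_2$ of coprime sizes and points $d_i, d_i' \in D_i$.
Let $\Lambda$ act diagonally on $\Omega_i = D_i \times D_i$.
Each element of $\Lambda$ acts on $\Omega_i$ as the product of its actions on the two coordinates.
These two permutations are conjugate, so their product is even.

Choose integers $n_1$ and $n_2$ with $n_1|\Omega_1| + n_2|\Omega_2| = 1$.
By Lemma~\ref{lem:homology}(ii), there is a clopen partition
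\[
\C = \bigsqcup_{\omega \in \Omega_1 \sqcup \Omega_2} F_\omega
\qquad \text{with } [F_\omega] = n_i[\C] \text{ for } \omega \in \Omega_i.
\]
For each $i$, fix a set $F_i$ in the class $n_i[\C]$, and write $F_\omega = F_i\gamma_\omega$ with $\gamma_\omega \in G$ for each $\omega \in \Omega_i$.
Define $\theta(\lambda)$ to agree with $\gamma_\omega^{-1}\gamma_{\omega\lambda}$ on $F_\omega$.
Then $\theta$ is a homomorphism with finite image.
Applying Lemma~\ref{lem:homology}(iii) to $\Omega_1$ and $\Omega_2$ separately shows that $\theta(\Lambda) \leq G$.

For $i \in \{1,2\}$, let $U_i = \bigsqcup_{e \in D_i} F_{(d_i,e)}$.
Choose a clopen set $U_3 \subsetneq F_{(d_1',d_1')}$ in the class $[U_0] - [U_1] - [U_2]$, and let $U = U_1 \sqcup U_2 \sqcup U_3$.
Then $[U] = [U_0]$.
The set $U$ meets $F_\omega$ only if the first coordinate of $\omega$ is $d_1$, $d_1'$ or $d_2$, so (i) follows from Lemma~\ref{lem:finite}.

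The finitely many sets $U\theta(\lambda)$ cover $\C$, because $\Lambda$ is transitive on each $D_i$.
The group $\Lambda$ acts on their intersection graph, transitively on vertices.
Let $\Lambda_0$ be the stabiliser of the connected component containing $U$.
An element of $\Lambda$ that fixes $d_i$ preserves the nonempty subset $U_i$ of $U$, and hence lies in $\Lambda_0$.
So the index of $\Lambda_0$ divides both $|D_1|$ and $|D_2|$.
Therefore $\Lambda_0 = \Lambda$ and the graph is connected.
By Lemma~\ref{lem:rigid}(ii), the groups $G_{U\theta(\lambda)} = G_U^{\theta(\lambda)}$ generate $G$, which proves~(ii).
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose first that $G$ is simple.
Fix a nonempty proper clopen set $U_0$, and let $A = G_{U_0}$.
This is a finitely generated nonabelian simple group with an element of order $p$.
By Proposition~\ref{prop:lamps}, $\pi$ lifts to a surjection $\rho\colon \Gamma \to A \wr \Lambda$.
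For each $z \in Z$, write
\begin{equation}
\label{eq:normalform}
\rho(z) = \Big( \prod_{\mu \in E_z} (a_{z,\mu})^{\mu} \Big) \pi(z),
\end{equation}
where $E_z \subseteq \Lambda$ is finite and $a_{z,\mu} \in A$, and choose $\nu_z \in \Lambda \setminus E_z$.
By Lemma~\ref{lem:lift}, $\rho$ lifts to a surjection $\Gamma \to W_S(A)$ for which the formulae \eqref{eq:normalform} remain valid.
We take $S$ large enough to contain the nontrivial elements $\nu_z\mu^{-1}$ and $\nu_z\pi(z)\nu_z^{-1}$ for all $z \in Z$ and $\mu \in E_z$.

Let $\theta$ and $U$ be given by Proposition~\ref{prop:action}.
As $U \in [U_0]$, there is an isomorphism $A \to G_U$.
For $s \in S$, the groups $G_U$ and $G_U^{\theta(s)}$ have disjoint supports and so commute.
The isomorphism and $\theta$ therefore define a homomorphism $W_S(A) \to G$, which is surjective by Proposition~\ref{prop:action}(ii).
Let $\kappa\colon \Gamma \to G$ be the composite surjection.

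Let $z \in Z$.
By the choice of $S$, the set $U\theta(\nu_z)$ is disjoint from $U\theta(\mu)$ for every $\mu \in E_z$.
By \eqref{eq:normalform}, $\kappa(z)$ therefore carries $U\theta(\nu_z)$ to $U\theta(\nu_z\pi(z))$.
These two sets are disjoint, again by the choice of $S$, so $\kappa(z) \neq 1$.

Now let $G = G_1 \times \dots \times G_l$ with each $G_j$ simple.
We choose surjections $\kappa_j\colon \Gamma \to G_j$ in turn.
The infinite virtually abelian group $\Lambda$ is not a quotient of an infinite simple group, so once $\kappa_i$ has been chosen we can find $z_i \in \ker\kappa_i \setminus N$.
By the simple case, we can choose $\kappa_j$ with kernel disjoint from $Z \cup \{z_1,\dots,z_{j-1}\}$.
The kernels of the $\kappa_j$ are then distinct.
Since the $G_j$ are nonabelian simple groups, $(\kappa_1,\dots,\kappa_l)\colon \Gamma \to G$ is surjective, and its kernel is disjoint from $Z$.
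\end{proof}

\section{Betti numbers}
\label{s:betti}

\subsection{Linear growth}

Write $b_1(L) = \dim H_1(L;\Q)$.
The two cases of Theorem~\ref{thm:main} will be treated together, through the following condition.

\begin{definition}
\label{def:growth}
A finitely generated group $\Gamma$ has \emph{linear Betti growth} if there exist $\epsilon > 0$ and a finite index normal subgroup $K$ such that $b_1(L) \geq \epsilon[\Gamma:L]$ for every finite index normal subgroup $L$ of $\Gamma$ that is contained in $K$.
\end{definition}

We use L\"uck's approximation theorem \cite{Luck}: if $\Gamma$ is finitely presented and $L_1 \geq L_2 \geq \cdots$ are finite index normal subgroups with trivial intersection, then $b_1(L_i)/[\Gamma:L_i]$ converges to $b_1^{(2)}(\Gamma)$.

\begin{lemma}
\label{lem:growth}
A finitely presented group $\Gamma$ that satisfies (i) or (ii) of Theorem~\ref{thm:main} has linear Betti growth.
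\end{lemma}

\begin{proof}
In case~(i), let $\epsilon = b_1^{(2)}(\Gamma)/2$, and let $K_1, K_2, \dots$ be finite index normal subgroups with trivial intersection.
If no $K$ is suitable for this $\epsilon$, then, starting from $L_0 = \Gamma$, we can choose finite index normal subgroups $L_i \leq L_{i-1} \cap K_i$ with $b_1(L_i) < \epsilon[\Gamma:L_i]$.
This contradicts the approximation theorem.

In case~(ii), let $K_0$ be a finite index subgroup that has a presentation with $a$ generators and at most $a-2$ relators.
A subgroup $L$ of index $i$ in $K_0$ has a presentation with $i(a-1)+1$ generators and at most $i(a-2)$ relators, so $b_1(L) > i$.
Take $\epsilon = 1/[\Gamma:K_0]$, and let $K$ be the normal core of $K_0$.
\end{proof}

The next lemma finds a crystallographic quotient along which the linear growth persists.

\begin{lemma}
\label{lem:quotient}
Let $\Gamma$ have linear Betti growth, with $\epsilon$ and $K$ as in Definition~\ref{def:growth}, and let $Z$ be a finite subset of $\Gamma \setminus \{1\}$.
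Assume that either $Z$ is empty, or $\Gamma$ is residually finite and has no nontrivial finite normal subgroup.
Then $\Gamma$ has normal subgroups $N \leq \Delta$ such that
\begin{enumerate}
\item $\Gamma/N$ is crystallographic with translation subgroup $T = \Delta/N \cong \Z^r$, and $\Delta \cap Z = \emptyset$
\item for all sufficiently large primes $q$, the preimage $\Delta_q$ of $T^q$ in $\Delta$ satisfies $b_1(\Delta_q) \geq \epsilon q^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $L$ and $M$ denote finite index normal subgroups of $\Gamma$.
Let $L^*$ be the kernel of the conjugation action of $\Gamma$ on $H_1(L;\Q)$, so that $L \leq L^*$.
If $L \leq M$, then $H_1(M;\Q)$ is the space of $M/L$-coinvariants of $H_1(L;\Q)$, as a $\Gamma$-module.
This gives two facts:
\begin{enumerate}[\rm (a)]
\item if $L \leq M$, then $L^* \leq M^*$
\item $b_1(L^*) = b_1(L)$ and $(L^*)^* = L^*$.
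\end{enumerate}
Suppose that $\Gamma$ is generated by $d$ elements.
For $L \leq K$ we have $\epsilon[\Gamma:L] \leq b_1(L) = b_1(L^*) \leq d[\Gamma:L^*]$, whence
\begin{equation}
\label{eq:bounded}
[L^*:L] \leq d/\epsilon.
\end{equation}

We claim that $L^* \cap Z = \emptyset$ for some $L \leq K$.
This is clear if $Z$ is empty.
Otherwise, let $R$ be the intersection of the groups $L^*$ with $L \leq K$.
By \eqref{eq:bounded}, the image of $R$ in each $\Gamma/L$ has order at most $d/\epsilon$, so $R$ is finite by residual finiteness.
As $R$ is normal, it is trivial, and the claim follows from~(a).

Among the subgroups $L \leq K$ with $L^* \cap Z = \emptyset$, choose one for which $[L^*K:K]$ is least, and put $\Delta = L^*$.
Let $T$ be the largest torsion-free abelian quotient of $\Delta$, and let $N$ be the kernel of $\Delta \to T$.
Then $N$ is normal in $\Gamma$, and $T$ has rank $r = b_1(L) \geq 1$.
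Since $\Delta^* = \Delta$, the subgroup $T$ is its own centraliser in $\Gamma/N$.
This proves~(i).

Let $q > d/\epsilon$ be prime, and let $M = \Delta_q \cap K$.
By~(a) and~(b), $M^* \leq \Delta^* = \Delta$.
In particular $M^* \cap Z = \emptyset$, so the choice of $L$ gives $M^*K = \Delta K$.
By \eqref{eq:bounded}, the image of $M^*$ in the $q$-group $\Delta/\Delta_q$ has order less than $q$, so $M^* \leq \Delta_q$.
As $\Delta_q \leq M^*K$, the modular law now gives
\[
\Delta_q = M^*(\Delta_q \cap K) = M^*.
\]
Therefore $b_1(\Delta_q) = b_1(M) \geq \epsilon[\Gamma:M] \geq \epsilon[\Delta:\Delta_q] = \epsilon q^r$.
\end{proof}

\begin{proposition}
\label{prop:derivation}
Let $\Gamma$ be finitely presented, let $N$ and $\Delta$ satisfy the conclusions of Lemma~\ref{lem:quotient}, and let $\Lambda = \Gamma/N$.
For some prime $p$, the quotient map $\Gamma \to \Lambda$ lifts to a homomorphism $\Gamma \to C_p \wr \Lambda$ that is nontrivial on $N$.
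\end{proposition}

\begin{proof}
Take a finite presentation of $\Delta$ with $a$ generators.
Let $J$ be its Alexander matrix, that is, the matrix of Fox derivatives of the relators, evaluated in the Laurent polynomial ring $\Z T$.
It has $a$ columns.
For a field $\Bbbk$ and a ring homomorphism $\Z T \to \Bbbk$, the derivations $\Delta \to \Bbbk$ form the null space of the image of $J$.
So for a nontrivial character $\chi\colon T \to \mathbb{C}^{\times}$ we have
\[
\dim H^1(\Delta;\mathbb{C}_\chi) = a - 1 - \operatorname{rank}\chi(J).
\]
Moreover, by Shapiro's lemma,
\[
b_1(\Delta_q) = \sum_{\chi^q = 1} \dim H^1(\Delta;\mathbb{C}_\chi),
\]
and each summand is at most $a$.

Suppose that $J$ has a nonzero minor $\xi$ of size $a-1$.
Then the summand for $\chi$ vanishes unless $\chi = 1$ or $\chi(\xi) = 0$.
A fixed nonzero Laurent polynomial in $r$ variables vanishes at only $O(q^{r-1})$ tuples of $q$th roots of unity.
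Hence $b_1(\Delta_q) = O(q^{r-1})$, contrary to Lemma~\ref{lem:quotient}(ii).

So $J$ has rank at most $a-2$ over the fraction field $\Bbbk$ of $\Z T$, and the space of derivations $\Delta \to \Bbbk$ has dimension at least two.
A derivation $\delta$ that vanishes on $N$ descends to the abelian group $T$, where it satisfies $(s-1)\delta(s') = (s'-1)\delta(s)$ for all $s,s' \in T$.
It is therefore determined by its value at any one nontrivial element of $T$, so such derivations form a space of dimension at most one.
Thus some derivation $\Delta \to \Bbbk$ is nonzero on $N$.
Clearing denominators on the generators and then reducing modulo a large prime $p$, we obtain a derivation $\delta\colon \Delta \to \F_pT$ that is nonzero on $N$.

As $\Delta$ has finite index, the $\Gamma$-module $\F_p\Lambda$ is coinduced from the $\Delta$-module $\F_pT$.
By Shapiro's lemma, there is a derivation $\delta'\colon \Gamma \to \F_p\Lambda$ whose restriction to $\Delta$, followed by the projection onto $\F_pT$, differs from $\delta$ by an inner derivation.
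Inner derivations vanish on $N$, since $N$ acts trivially, so $\delta'$ is nonzero on $N$.
The homomorphism $\Gamma \to \F_p\Lambda \rtimes \Lambda = C_p \wr \Lambda$ corresponding to $\delta'$ is the required lift.
\end{proof}

\subsection{Applications}

In view of Lemma~\ref{lem:growth}, the following result implies Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:strong}
Let $\Gamma$ be a finitely presented group with linear Betti growth, and let $G$ be a nontrivial finite direct product of finitely generated simple vigorous groups.
Then $G$ is a quotient of $\Gamma$.
If $\Gamma$ is residually finite and has no nontrivial finite normal subgroup, then $\Gamma$ is fully residually $G$.
\end{theorem}

\begin{proof}
For the first claim, let $Z = \emptyset$.
For the second, given a finite subset $Z_0$ of $\Gamma$, let $Z = Z_0Z_0^{-1} \setminus \{1\}$.
Lemma~\ref{lem:quotient} gives a crystallographic quotient $\Gamma/N$ with $N \cap Z = \emptyset$, and by Proposition~\ref{prop:derivation} this quotient satisfies the hypothesis of Theorem~\ref{thm:criterion}.
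We obtain a surjection $\Gamma \to G$ whose kernel is disjoint from $Z$.
In the second case, it is injective on $Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fuchsian}]
The group $\Gamma$ has a finite index subgroup that is either free of finite rank at least two or the fundamental group of a closed orientable surface of genus at least two.
Hence $\Gamma$ is finitely presented and residually finite, and it satisfies condition~(ii) of Theorem~\ref{thm:main}.

It has no nontrivial finite normal subgroup.
For a nontrivial free product, this holds because every finite subgroup is conjugate into a factor, and distinct conjugates of a factor meet trivially.
In the hyperbolic plane, the fixed set of such a subgroup would be a $\Gamma$-invariant point or line, and $\Gamma$ would be virtually cyclic.

Finally, $\Gamma$ has only finitely many conjugacy classes of elements of finite order.
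Apply Theorem~\ref{thm:main} to a set of representatives for these classes, including the identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
Consider the Coxeter group of a triangle with angles $\pi/l$, $\pi/m$ and $\pi/n$, and its rotation subgroup $\langle x,y \mid x^l, y^m, (xy)^n \rangle$.
If (i) holds, then both act discretely and cocompactly on the hyperbolic plane.
A surjection with torsion-free kernel preserves finite orders, so Theorem~\ref{thm:fuchsian} gives (ii) and~(iii).
If (i) fails, then the triangle is spherical or Euclidean and both groups are virtually abelian.
Since $G$ is not virtually abelian, (ii) and (iii) fail.
The final sentence is the case $(l,m,n) = (2,3,7)$.
\end{proof}

\subsection{Limits of the hypotheses}

We finish by showing that each assumption in case~(i) of Theorem~\ref{thm:main} has a role.

\begin{example}
\label{ex:limits}
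\leavevmode
\begin{enumerate}
\item \emph{Finite presentability.}
L\"uck and Osin \cite{LO} constructed a finitely generated residually finite torsion group with positive first $L^2$-Betti number.
It has no vigorous quotient, because an element that carries a clopen set onto a proper subset of itself has infinite order.

\item \emph{Residual finiteness.}
Let $P$ be an infinite finitely presented simple group with property~(T), as provided by Caprace and R\'emy \cite{CR}.
Then $P * P$ is finitely presented and $b_1^{(2)}(P * P) \geq 1$.
By a theorem of Farley \cite{Farley}, $V$ has the Haagerup property, so its subgroups with property~(T) are finite.
Hence every homomorphism $P * P \to V$ is trivial.

\item \emph{Positivity.}
This cannot be weakened even to the existence of a finite index subgroup with a nonabelian free quotient.
Let $F_2$ be free of rank two, and consider the finitely presented residually finite group $F_2 \wr C_2$.
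If it mapped onto an infinite simple group $G$, then so would its base group.
The two copies of $F_2$ would then have images that are normal in $G$, conjugate, commuting and together generate $G$.
This would make $G$ abelian, which is absurd.
\end{enumerate}
\end{example}

On the other hand, positivity is not necessary for the first conclusion of Theorem~\ref{thm:main}: the group $F_2 \times \Z$ has vanishing first $L^2$-Betti number and maps onto $F_2$.
We do not have a characterisation of the finitely presented groups that map onto every finitely generated simple vigorous group.

\end{document}
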